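\documentclass[aip,jmp,amsmath,amssymb,onecolumn]{revtex4-1}
\usepackage{amsthm}

\newcommand{\ket}[1]{\left|#1\right>}
\newcommand{\bra}[1]{\left<#1\right|}
\newcommand{\proj}[2]{\left|#1\right>\left<#2\right|}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ad}{\mathsf{Ad}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{One positive map generalizes the positive partial transpose criterion to any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that for all $m$ and $n$ there is a single positive map $\Phi$ between matrix algebras such that an $m\times n$ state $\rho$ is separable if and only if $(\id\otimes\Phi)(\rho\otimes\proj{z}{z})\geqslant 0$ for every pure state $z$ of a local ancilla. Thus the known obstruction to an exact analogue of the positive partial transpose criterion disappears once the map may act in a larger, finite dimension. In mathematical terms, every strictly positive map of $M_n$ into $M_m$ is a compression of one fixed positive map. The least dimension of such a map is polynomially related to the size of the shortest algebraic separability criterion. We also construct fixed auxiliary states with which the two-qubit partial transpose test, or the CHSH inequality, detects all $m\times n$ entanglement after local filtering. Finally, we prove that every two-partite entangled state activates the hidden nonlocality of some state that violates no Bell inequality under any filtering. This solves the two-partite case of a problem of Liang, Masanes and Rosset.
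\end{abstract}
\maketitle

\section{Introduction}
A density matrix on $\CC^m\otimes\CC^n$ is \emph{separable} if it is a mixture of pure product states,
\begin{equation}
\rho=\sum_i p_i\proj{x_i}{x_i}\otimes\proj{y_i}{y_i},
\end{equation}
and \emph{entangled} otherwise. We always assume $m,n\geqslant 2$.

Entanglement need not show up in a Bell test, since some entangled states have hidden variable models \cite{Werner}. Masanes, Liang and Doherty \cite{MLD} proved, however, that for each entangled $\rho$ there is a state $\omega$ such that $\rho\otimes\omega$ violates the CHSH inequality after local filtering, while $\omega$ does not. Their $\omega$ depends on $\rho$ and may violate other Bell inequalities.

The best known test of separability is the positive partial transpose (PPT) criterion, $(\id\otimes\mathsf{t})\rho\geqslant 0$. It is exact for $2\times 2$ and $2\times 3$ systems \cite{Peres,HHH}. In general, $\rho$ is separable if and only if $(\id\otimes\Lambda)\rho\geqslant 0$ for \emph{all} positive maps $\Lambda:M_n\to M_m$, where $M_n$ denotes the complex $n\times n$ matrices \cite{HHH}. One would like to get by with finitely many maps, and a series of results speaks against this. Skowronek \cite{Skowronek} considered criteria of the form
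\begin{equation}\label{eqOld}
(\id\otimes\Phi_i)\left((\I\otimes B)\rho(\I\otimes B)^{\ast}\right)\geqslant 0\quad\text{for all }i\text{ and all }B,
\end{equation}
and proved that no finite family of positive maps $\Phi_i:M_3\to M_3$ makes \eqref{eqOld} exact for $3\times 3$ systems. Without the filters $B$, Aubrun and Szarek \cite{AS} showed that $\exp(cd^3/\log d)$ positive maps of $M_d$ are needed just to detect the robustly entangled $d\times d$ states. Fawzi \cite{Fawzi} proved that for $mn>6$ the separable states have no semidefinite representation. Without filters, this excludes finite families of maps with any output dimensions. A related question, whether one entanglement witness can detect all entangled states up to local unitaries, was raised by Qi and Hou \cite{QiHou}. The single witness constructed in Ref.~\onlinecite{Badziag} depends on the tested state.

In the present paper we prove that an exact criterion with \emph{one} map nevertheless exists in every dimension. There are an integer $K$ and a positive map $\Phi:M_n\otimes M_K\to M_m\otimes M_K$ such that
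\begin{equation}\label{eqNew}
\rho\text{ is separable}\ \Leftrightarrow\ (\id\otimes\Phi)\left(\rho\otimes\proj{z}{z}\right)\geqslant 0\quad\text{for all }z\in\CC^K.
\end{equation}
This has precisely the form \eqref{eqOld}, except that $B$ is rectangular. The ancilla acts as a program: by varying $z$ and compressing the output, we obtain from $\Phi$ every map in the interior of the cone of positive maps of $M_n$ into $M_m$. We further show that any exact algebraic criterion can be converted into one of the form \eqref{eqNew} at polynomial cost.

We also strengthen the theorem of Ref.~\onlinecite{MLD} in two separate ways. First, as a consequence of our construction, one $\omega$ can serve all entangled $m\times n$ states. Second, if $\omega$ may depend on $\rho$, it can be chosen to satisfy \emph{all} Bell inequalities after any filtering, while $\rho\otimes\omega$ does not. The latter possibility was left as an open problem by Liang, Masanes and Rosset \cite{LMR}.

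Several ingredients are borrowed. Program registers for quantum operations go back to Ref.~\onlinecite{NC}, and the use of the swap operator to force two unentangled registers into the same pure state is standard, cf.\ Ref.~\onlinecite{HM}. So is the encoding of real computations by quadratic equations \cite{BSS}. The main difficulty is that a penalty for incorrect programs ordinarily gives positivity only up to an error, however large its weight. We remove the error by storing the useful part of the program in very small coordinates.

\section{Proof}
We write $\Ad_A(Z)=AZA^{\ast}$, also for rectangular $A$. For a Hermitian operator $P$ on a tensor product of two spaces, put
\begin{equation}
P(x,y):=\bra{x\otimes y}P\ket{x\otimes y}.
\end{equation}
We call $P$ \emph{block positive} if $P(x,y)\geqslant 0$ for all $x,y$, and \emph{strictly block positive} if $P(x,y)>0$ for all $x,y\neq 0$. The relation
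\begin{equation}\label{eqJam}
P(x,y)=\bra{x}\Lambda\left(\proj{y}{y}\right)\ket{x}
\end{equation}
is a linear bijection between Hermitian operators $P$ and Hermiticity preserving maps $\Lambda$, under which block positive operators correspond to positive maps \cite{Jam}. We call $\Lambda$ \emph{strictly positive} if $P$ is strictly block positive. Such maps are dense among positive maps, as one sees by adding $\varepsilon\I$ to $P$. A tensor product of two-partite operators is always regarded as two-partite, with the first factors grouped together and the second factors grouped together.

\begin{definition}\label{defDescr}
A \emph{quadratic description of length $k$} of a set $\mathcal{S}$ of Hermitian operators consists of finitely many real polynomials $q_j$ of degree at most two on $\RR^k$ and Hermitian operators $P_1,\ldots,P_k$ such that
\begin{equation}
\mathcal{S}=\Big\{\sum_{a=1}^k\theta_aP_a\ \Big|\ \theta\in\RR^k,\ q_j(\theta)=0\text{ for all }j\Big\}.
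\end{equation}
\end{definition}
Some $P_a$ may vanish, so auxiliary unknowns are allowed. Equations of higher degree are accommodated by naming intermediate products. An inequality $g\geqslant 0$ is expressed by $g=s^2$, and $g>0$ by $g=s^2$, $ss'=1$. The following fact is proved in Appendix \ref{appCert}.

\begin{proposition}\label{propCert}
The set of all strictly block positive operators on $\CC^m\otimes\CC^n$ has a quadratic description of length at most
\begin{equation}\label{eqSize}
\min\left\{2^{C(m+n)},\ \max(m,n)^{C\min(m,n)}\right\},
\end{equation}
where $C$ is an absolute constant. The $q_j$ have integer coefficients and the $P_a$ have entries in $\mathbb{Z}[i]$.
\end{proposition}

We shall also need a special case of the effective \L ojasiewicz inequality of Basu and Mohammad-Nezhad \cite{BMN}.

\begin{proposition}\label{propLoj}
Let $d\geqslant 2$ and let $\mathcal{A}\subset\RR^{\nu}$ be a compact set defined by finitely many polynomial equations and inequalities of degree at most $d$. Let $f,g$ be polynomials of degree at most $d$ such that $g$ vanishes at every zero of $f$ in $\mathcal{A}$. Then $|g|^{s}\leqslant c\,|f|$ on $\mathcal{A}$ for some constant $c$ and some exponent $s\leqslant(8d)^{2(\nu+7)}$.
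\end{proposition}

Let us now fix any set $\mathcal{S}$ of strictly block positive operators on $\CC^m\otimes\CC^n$, together with a quadratic description of length $k$. We shall construct one block positive operator which has all elements of $\mathcal{S}$ as compressions. Put
\begin{equation}\label{eqParams}
\ell:=12(k+2m+2n+9),\qquad D:=2^{\ell},\qquad K:=2k+\ell+3.
\end{equation}
For $u=(u_0,\ldots,u_k)\in\RR^{k+1}$ let $P_u:=\sum_{a=1}^ku_aP_a$, and let $\hat q_j(u):=u_0^2\,q_j(u_1/u_0,\ldots,u_k/u_0)$ be the quadratic form obtained by homogenizing $q_j$.

\begin{proposition}\label{propRobust}
There is $c_0\geqslant 1$ with the following property. If $\|u\|\leqslant 1$, $\|x\|=\|y\|=1$, $0\leqslant\varepsilon\leqslant 1$ and
\begin{equation}\label{eqAlmost}
|\hat q_j(u)|\leqslant\varepsilon\ \text{ for all }j,\qquad u_0P_u(x,y)\leqslant\varepsilon,
\end{equation}
then $u_0^{D-2}\leqslant c_0\varepsilon$.
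\end{proposition}
\begin{proof}
The assumptions define a compact set of points $(u,x,y,\varepsilon)$ in dimension $\nu=k+2m+2n+2$, by polynomials of degree at most six. Suppose that $\varepsilon=0$ and $u_0\neq 0$ at one of its points. Then $P_u/u_0\in\mathcal{S}$, so $u_0P_u(x,y)>0$, contrary to \eqref{eqAlmost}. Hence Proposition \ref{propLoj} applies with $f=\varepsilon$ and $g=u_0$. It remains to note that $|u_0|\leqslant 1$ and $48^{2(\nu+7)}\leqslant 2^{12(\nu+7)}-2=D-2$.
\end{proof}

We write vectors in $\RR^K$ as $z=(e,u,t,v)$, with $e\in\RR$, $t=(t_1,\ldots,t_{\ell})$ and $u,v\in\RR^{k+1}$, and we set $t_0:=u_0$. Consider the quadratic forms
\begin{equation}\label{eqForms}
\hat q_j(u),\qquad et_i-t_{i-1}^2,\qquad ev_a-t_{\ell}u_a,\qquad e^2-2\left(\|u\|^2+\|t\|^2+\|v\|^2\right),
\end{equation}
where $1\leqslant i\leqslant\ell$ and $0\leqslant a\leqslant k$. At a common zero with $e=1$ we have $v=u_0^Du$, so $v$ is a strongly damped copy of $u$. Enumerate the forms \eqref{eqForms} by an index $h$, and write them as $\left<Q_h|z\otimes z\right>$ with $Q_h\in\RR^K\otimes\RR^K$.

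Let $F$ be the swap on $\CC^K\otimes\CC^K$, let $\Omega=\sum_i\ket{ii}$, and let $f_a$ be the basis vector of the coordinate $v_a$. We define
\begin{align}
\Pi&:=2\I-F-\proj{\Omega}{\Omega}+\sum_h\proj{Q_h}{Q_h},\\
L&:=\sum_{a=1}^kP_a\otimes\big(\proj{f_0\otimes f_0}{f_a\otimes f_0}+\proj{f_a\otimes f_0}{f_0\otimes f_0}\big),\\
W&:=L+\lambda\,\I\otimes\Pi,\label{eqW}
\end{align}
where $\lambda>0$. The operator $W$ acts on $(\CC^m\otimes\CC^K)\otimes(\CC^n\otimes\CC^K)$. For real $z$,
\begin{equation}\label{eqOnProducts}
\Pi(z,z)=\sum_h\left<Q_h|z\otimes z\right>^2,\qquad L(x\otimes z,y\otimes z)=2v_0^3P_v(x,y).
\end{equation}

\begin{proposition}\label{propCompress}
For every $P\in\mathcal{S}$ there are a unit vector $z\in\RR^K$ and a number $c>0$ such that
\begin{equation}\label{eqCompress}
W(x\otimes z,y\otimes z)=c\,P(x,y)\quad\text{for all }x,y.
\end{equation}
\end{proposition}
\begin{proof}
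Let $P=\sum_a\theta_aP_a$, where $q_j(\theta)=0$ for all $j$. For $s>0$ put $e=1$, $u=s(1,\theta)$, $t_i=s^{2^i}$ and $v=s^Du$. All the forms \eqref{eqForms} but the last one vanish. By continuity, the last one vanishes for a suitable $s$. Then \eqref{eqOnProducts} gives \eqref{eqCompress} with $c=2s^{4(D+1)}$. Normalizing $z$ only changes $c$.
\end{proof}

It remains to see that $W$ is block positive. We first describe the vectors on which the penalty $\Pi$ is small. In the next two proofs, the constants implied by $O(\cdot)$ depend only on $m$, $n$ and the fixed description.

\begin{lemma}\label{lemRigid}
Let $X\in\CC^m\otimes\CC^K$ and $Y\in\CC^n\otimes\CC^K$ be unit vectors. Then $(\I\otimes\Pi)(X,Y)=\delta^2$ for some $\delta\geqslant 0$. Moreover, there are unit vectors $x\in\CC^m$, $y\in\CC^n$ and $z\in\RR^K$ such that
\begin{equation}\label{eqRigid}
\|X-x\otimes z\|\leqslant\sqrt2\,\delta,\qquad\|Y-y\otimes z\|\leqslant\sqrt2\,\delta,\qquad\left<Q_h|z\otimes z\right>=O(\delta)\ \text{ for all }h.
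\end{equation}
\end{lemma}
\begin{proof}
Let $\alpha$ and $\beta$ be the reduced density matrices of $X$ and $Y$ on $\CC^K$. Then
\begin{equation}\label{eqPenalty}
(\I\otimes\Pi)(X,Y)=(1-\Tr\alpha\beta)+(1-\Tr\alpha\beta^t)+\sum_h\big\|(\I\otimes\bra{Q_h})(X\otimes Y)\big\|^2,
\end{equation}
and each term is non-negative. Consider the real density matrices $\alpha'=(\alpha+\alpha^t)/2$, $\beta'=(\beta+\beta^t)/2$ and $\gamma=(\alpha'+\beta')/2$. We have
\begin{equation}
\|\gamma\|\geqslant\Tr\gamma^2\geqslant\Tr\alpha'\beta'=\tfrac12\left(\Tr\alpha\beta+\Tr\alpha\beta^t\right)\geqslant 1-\delta^2/2.
\end{equation}
Let $z$ be a real unit eigenvector for the largest eigenvalue of $\gamma$. Then $\bra{z}\alpha\ket{z}+\bra{z}\beta\ket{z}\geqslant 2-\delta^2$, so both summands are at least $1-\delta^2$. Write $(\I\otimes\bra{z})X=ax$, with $a\geqslant 0$ and $\|x\|=1$. Then $a^2=\bra{z}\alpha\ket{z}$ and
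\begin{equation}
\|X-x\otimes z\|^2=2-2a\leqslant 2-2a^2\leqslant 2\delta^2.
\end{equation}
The vector $y$ is obtained in the same way. Finally, each norm in \eqref{eqPenalty} is at most $\delta$, and it changes by $O(\delta)$ when $X,Y$ are replaced by $x\otimes z$, $y\otimes z$.
\end{proof}

\begin{proposition}\label{propPositive}
For all sufficiently large $\lambda$, the operator $W$ is block positive.
\end{proposition}
\begin{proof}
In the notation of Lemma \ref{lemRigid}, we must show that $L(X,Y)\geqslant-O(\delta^2)$. Since $L$ is bounded, we may assume that $\delta$ is smaller than a suitable constant.

Let $e$ be the first coordinate of $z$. The last form in \eqref{eqForms} gives $e^2=2/3+O(\delta)$. We can therefore rescale the other coordinates and write $z=e\,(1,u,t,v)$. All the forms \eqref{eqForms} are $O(\delta)$ at $(1,u,t,v)$. In particular, $\|u\|^2+\|t\|^2+\|v\|^2\leqslant 1$. By induction, $t_i=u_0^{2^i}+O(\delta)$. With $\tau:=u_0^D\in[0,1]$, we obtain
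\begin{equation}\label{eqApprox}
v=\tau u+O(\delta),\qquad\hat q_j(u)=O(\delta).
\end{equation}
The number $L(X,Y)$ is a quartic form in the components of $X$ and $Y$ along $f_0,\ldots,f_k$. By \eqref{eqRigid} and \eqref{eqApprox}, these components are $e\tau\,x\otimes u+O(\delta)$ and $e\tau\,y\otimes u+O(\delta)$. Hence
\begin{equation}\label{eqExpand}
L(X,Y)=2e^4\tau^4u_0^3P_u(x,y)+O\left(\delta(\tau+\delta)^3\right).
\end{equation}
Let $\mu\in(0,1)$ be a small constant. We distinguish two cases.

Suppose first that $\delta<\mu\tau^2$. Then $u_0\neq 0$, and we put $\varepsilon:=u_0^{D-2}/(2c_0)\in(0,1]$. Since $\tau^2\leqslant u_0^{D-2}$, equation \eqref{eqApprox} gives $|\hat q_j(u)|\leqslant\varepsilon$ for all $j$, provided $\mu$ is small enough. The conclusion of Proposition \ref{propRobust} is false for this $\varepsilon$, so we must have $u_0P_u(x,y)>\varepsilon$. The first term in \eqref{eqExpand} thus exceeds $e^4\tau^5/c_0$. The error term is $O(\mu\tau^5)$. If we fix $\mu$ sufficiently small, we get $L(X,Y)\geqslant 0$.

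Suppose now that $\delta\geqslant\mu\tau^2$. Then \eqref{eqExpand} gives $|L(X,Y)|=O(\tau^4+\delta^4)=O(\delta^2/\mu^2)$, which finishes the proof.
\end{proof}

We can now state our main result.

\begin{theorem}\label{thmMain}
For all $m,n$ there are an integer $K$, bounded as in \eqref{eqSize}, and a positive map $\Phi:M_n\otimes M_K\to M_m\otimes M_K$ with coefficients in $\mathbb{Z}[i]$, such that for every density matrix $\rho$ on $\CC^m\otimes\CC^n$,
\begin{equation}
\rho\text{ is separable}\ \Leftrightarrow\ (\id\otimes\Phi)\left(\rho\otimes\proj{z}{z}\right)\geqslant 0\quad\text{for all }z\in\CC^K.
\end{equation}
\end{theorem}
\begin{proof}
Apply the construction to the description in Proposition \ref{propCert}, with $\lambda$ a large integer. Let $\Phi$ correspond to $W$ by \eqref{eqJam}. It is positive by Proposition \ref{propPositive}, so separable states pass the test. Let $V_zx:=x\otimes z$. Proposition \ref{propCompress} says that every strictly positive $\Lambda:M_n\to M_m$ has the form
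\begin{equation}\label{eqDilation}
\Lambda(Z)=c^{-1}\,V_z^{\ast}\,\Phi\left(Z\otimes\proj{z}{z}\right)V_z.
\end{equation}
If $\rho$ passes the test, then $(\id\otimes\Lambda)\rho\geqslant 0$ for all these $\Lambda$, and by density for all positive $\Lambda$. By the criterion of Ref.~\onlinecite{HHH}, $\rho$ is separable.
\end{proof}

Extend $W$ by zeros to $\CC^N\otimes\CC^N$, where $N=K\max(m,n)$. Then \eqref{eqDilation} becomes a structure theorem for positive maps, in which no sums are needed.

\begin{theorem}\label{thmMain2}
For all $m,n$ there is a positive map $\Phi:M_N\to M_N$, with $N$ bounded as in \eqref{eqSize}, such that every strictly positive map of $M_n$ into $M_m$ equals $\Ad_A\circ\Phi\circ\Ad_B$ for some matrices $A$, $B$ of sizes $m\times N$, $N\times n$. In particular, the cone of all positive maps of $M_n$ into $M_m$ is the closure of $\left\{\Ad_A\circ\Phi\circ\Ad_B\right\}_{A,B}$.
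\end{theorem}

The isometries $V_z$ extend to unitaries. Hence every entangled $m\times n$ state, embedded in $\CC^N\otimes\CC^N$, is detected by a local unitary rotation of the single witness $W$. This is universality in the sense of Qi and Hou \cite{QiHou}, at the price of a finite enlargement of the local spaces.

How large does $N$ have to be? Let $N_{m,n}$ be the least $N$ for which one positive map of $M_N$, with arbitrary $N\times n$ filters $B$, makes \eqref{eqOld} exact. Let $\kappa_{m,n}$ be the least length of a quadratic description of the set of entangled $m\times n$ states. The latter number accounts for algebraic criteria of any shape. Indeed, suppose that separability is equivalent to a polynomial inequality $g(\rho,\theta)\geqslant 0$ holding for all values of real parameters $\theta$. Then $\kappa_{m,n}$ is at most linear in $m^2n^2$, the number of parameters, and the number of arithmetic operations needed to evaluate $g$.

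\begin{theorem}\label{thmOptimal}
There is an absolute constant $C$ such that
\begin{equation}
N_{m,n}\leqslant(mn)^C\kappa_{m,n}\qquad\text{and}\qquad\kappa_{m,n}\leqslant(mn)^CN_{m,n}^2.
\end{equation}
In particular, a one-map criterion of polynomial dimension exists if and only if the entangled states have quadratic descriptions of polynomial length.
\end{theorem}

The proof is given in Appendix \ref{appOptimal}.

The map $\Phi$ can also be traded for a fixed physical state, after which the transposition itself suffices. By a \emph{filtering} of a two-partite state $\omega$ we mean a state proportional to $\Ad_{A\otimes B}\,\omega$, where $A$ and $B$ map into arbitrary finite-dimensional spaces.

\begin{theorem}\label{thmActivator}
For all $m,n$ there are states $\omega_1,\omega_2$ on $\CC^{2mK}\otimes\CC^{2nK}$, with $K$ as in Theorem \ref{thmMain}, such that the following are equivalent for every $m\times n$ state $\rho$:
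\begin{enumerate}
\item $\rho$ is separable;
\item every two-qubit filtering of $\rho\otimes\omega_1$ has positive partial transpose;
\item no filtering of $\rho\otimes\omega_2$ violates the CHSH inequality.
\end{enumerate}
\end{theorem}

We prove this in Appendix \ref{appActivator}. Note that $\omega_1$ is not distillable from one copy, but becomes so in the company of any entangled $m\times n$ state. Universal activators were previously known for the distillation of states that fail the PPT test \cite{VW}.

Finally, call a state \emph{fully local} if each of its filterings has a local hidden variable model for all generalized measurements. Our last result does not use $W$, and is proved in Appendix \ref{appLocal}.

\begin{theorem}\label{thmLocal}
A two-partite state $\rho$ is entangled if and only if there is a finite-dimensional fully local state $\omega$ such that $\rho\otimes\omega$ is not fully local. Moreover, if $\rho$ is entangled, there are a fully local state $\omega'$ and an integer $k$ such that a filtering of $\rho^{\otimes k}\otimes\omega'$ violates the CHSH inequality.
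\end{theorem}

\section{Conclusion}
We have shown that in every dimension, separability is characterized by one positive map together with a local ancilla in an arbitrary pure state. Already for $3\times 3$ systems, some enlargement of the dimension is necessary by Ref.~\onlinecite{Skowronek}, and infinitely many ancilla states are necessary by Ref.~\onlinecite{Fawzi}.

The criterion is not an efficient algorithm. Our $K$ is very large even for two qutrits, and one still has to search over $z$. By Theorem \ref{thmOptimal}, the least possible dimension reflects the complexity of certifying entanglement, and is not an artifact of using a single map.

\begin{remark}
We do not know whether, for $3\times 3$ systems, it is enough to enlarge the output of the map and keep $B\in M_3$. The argument of Ref.~\onlinecite{Skowronek} does not exclude this. It rests on the Ha--Kye family of maps \cite{HaKye}, and we show in Appendix \ref{appHaKye} that this whole family consists of compressions of one explicit positive map of $M_3$ into $M_6$.
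\end{remark}

\begin{remark}
We do not know whether one finite-dimensional state can be both universal, as in Theorem \ref{thmActivator}, and fully local, as in Theorem \ref{thmLocal}. The problem of Ref.~\onlinecite{LMR} for more than two parties is also not settled here.
\end{remark}

\appendix

\section{A quadratic description of block positivity}\label{appCert}
Here we prove Proposition \ref{propCert}. We add high powers of the variables to a polynomial in order to make its set of critical points finite, a device known from polynomial optimization \cite{HJ}.

\begin{lemma}\label{lemCert}
Let $f$ be a real form of degree $2d$ in $w=(w_1,\ldots,w_s)$. Put $g_i:=w_i^{2d+1}+\partial_if$ and $r:=\lceil s\log_2(2d+1)\rceil$. Then $f\geqslant 0$ on $\RR^s$ if and only if there are real polynomials $a$, $b_j$, $h_{ij}$ of degree at most $4ds$ such that
\begin{equation}\label{eqCert}
b_0=a^2+\sum_iw_i^2+\sum_ih_{i0}g_i,\qquad b_j=b_{j-1}^2+\sum_ih_{ij}g_i\quad(1\leqslant j\leqslant r),\qquad b_r=0.
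\end{equation}
\end{lemma}
\begin{proof}
Suppose that $f$ takes a negative value. The polynomial $f+\sum_iw_i^{2d+2}/(2d+2)$ is then negative somewhere near the origin and tends to $+\infty$ at infinity. It has a minimum point $w\neq 0$, at which all $g_i$ vanish. There, \eqref{eqCert} would give $(a^2+\sum_iw_i^2)^{2^r}=0$, which is impossible.

Suppose now that $f\geqslant 0$. By Euler's identity, $\sum_iw_ig_i=\sum_iw_i^{2d+2}+2df$, so the origin is the only real common zero of the $g_i$. Replacing $w_i^{2d+1}$ by $-\partial_if$ lowers the degree. Hence any polynomial $p$ can be reduced, by adding $\sum_ih_ig_i$ with $\deg h_i\leqslant\deg p$, to one in which every exponent is at most $2d$. In particular, the algebra $\RR[w]/(g_1,\ldots,g_s)$ has dimension at most $(2d+1)^s\leqslant 2^r$, and the $g_i$ have finitely many common complex zeros.

The zeros other than the origin come in conjugate pairs. By interpolation, with conjugate values on each pair, there is a real polynomial $a$ such that $a^2=-\sum_iw_i^2$ at all the zeros. We take $a$ reduced. By the Nullstellensatz, $a^2+\sum_iw_i^2$ is nilpotent in the algebra, so its $2^r$-th power vanishes there. Let $b_0$ be a reduction of $a^2+\sum_iw_i^2$, and let $b_j$ be a reduction of $b_{j-1}^2$.

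The leading monomials $w_i^{2d+1}$ of the $g_i$ are pairwise coprime. The $g_i$ therefore form a Gr\"obner basis, and a reduced element of the ideal is zero. Thus $b_r=0$. Reduced polynomials have degree at most $2ds$, which gives the degree bounds.
\end{proof}

The identities \eqref{eqCert} are quadratic equations, with integer coefficients, in the coefficients of $f$, $a$, $b_j$ and $h_{ij}$. There are $O(rs)\binom{4ds+s}{s}=(2d)^{O(s)}$ unknowns. Taking $f=P(x,y)$, $d=2$ and $s=2m+2n$, we obtain a description of the block positive operators of length $2^{O(m+n)}$.

For the second bound we may assume $n\leqslant m$ by symmetry. Let $H(y)=\Lambda(\proj{y}{y})$, with $\Lambda$ as in \eqref{eqJam}. This matrix is positive semidefinite if and only if the elementary symmetric functions $e_1(y),\ldots,e_m(y)$ of its eigenvalues are non-negative. Each $e_j$ is a form of degree $2j$ in $2n$ real variables. Take the coefficients of all $H^j$ and $e_j$, $j\leqslant m$, as unknowns. They are determined by the quadratic equations
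\begin{equation}
H^j=H\cdot H^{j-1},\qquad je_j=\sum_{i=1}^j(-1)^{i-1}e_{j-i}\Tr H^i,\qquad e_0=1.
\end{equation}
Applying Lemma \ref{lemCert} to each $e_j$ gives a description of length $m^{O(n)}$.

Finally, $P'$ is strictly block positive if and only if $P'=P+t^2\I$, with $P$ block positive and $tt'=1$ for some real $t,t'$. We include the real and imaginary parts of the entries of $P'$ among the unknowns, so that the operators $P_a$ have entries in $\mathbb{Z}[i]$. This proves Proposition \ref{propCert}.

\section{Witnesses from an arbitrary separability criterion}\label{appOptimal}
Here we prove Theorem \ref{thmOptimal}. Suppose that $\Phi:M_N\to M_N$ gives an exact criterion. Then $\rho$ is an entangled state if and only if the system
\begin{equation}
\begin{gathered}
\rho=GG^{\ast},\qquad\Tr\rho=1,\qquad R_1=(\I\otimes B)\rho,\qquad R_2=R_1(\I\otimes B)^{\ast},\\
R_3=\proj{\psi}{\psi},\qquad\Tr\left(R_3\,(\id\otimes\Phi)R_2\right)=-1
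\end{gathered}
\end{equation}
has a solution. It is quadratic in $O(m^2(n+N)^2)$ real unknowns, which gives the bound on $\kappa_{m,n}$.

For the other bound, we must turn certificates of entanglement into certificates of block positivity. Put $d=mn$, and let $E_1,\ldots,E_{d^2}$ be a Hilbert--Schmidt orthonormal basis of the Hermitian operators. Let $\mathcal{C}$ be the cone generated by the separable states. Its dual is the cone of block positive operators, whose elements of trace one form a compact base $\mathcal{B}$.

For a Hermitian $P$ and $\varepsilon>0$, define
\begin{equation}
h_a^{\pm}:=\varepsilon\I\pm\left(E_a-\Tr(PE_a)\,\I\right).
\end{equation}
Call $(P,\varepsilon)$ \emph{certified} if there are an entangled state $\rho$ and $t>0$ such that $\rho+th_a^{\pm}\in\mathcal{C}$ for all $a$ and both signs.

\begin{lemma}\label{lemCertified}
If $(P,\varepsilon)$ is certified, then $P+d\varepsilon\I$ is block positive. If $P$ is an exposed point of $\mathcal{B}$ and is not positive semidefinite, then $(P,\varepsilon)$ is certified for every $\varepsilon>0$.
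\end{lemma}
\begin{proof}
For the first claim, choose $P'\in\mathcal{B}$ with $\Tr P'\rho<0$. Then $\Tr P'h_a^{\pm}>0$, which means that $|\Tr(P'-P)E_a|<\varepsilon$ for all $a$. Hence $\|P'-P\|<d\varepsilon$, and $P+d\varepsilon\I\geqslant P'$.

For the second claim, choose $\rho_0$ such that $\Tr P'\rho_0\geqslant 0$ for all $P'\in\mathcal{B}$, with equality only at $P'=P$. Then $\rho_0\in\mathcal{C}$, and we normalize it to trace one. It is positive definite, since the projection onto a vector in its kernel would be a second point of equality.

We have $\Tr Ph_a^{\pm}=\varepsilon$. Thus $\Tr P'h_a^{\pm}>0$ for $P'$ in a neighborhood of $P$, while $\Tr P'\rho_0$ is bounded away from zero on the rest of $\mathcal{B}$. For small $t>0$, it follows that $\Tr P'(\rho_0+th_a^{\pm})>0$ on all of $\mathcal{B}$. So all the $\rho_0+th_a^{\pm}$ are interior points of $\mathcal{C}$. For small $s>0$, the operator $\rho=(1+s)\rho_0-s\I/d$ is a state, and $\rho+th_a^{\pm}\in\mathcal{C}$. It is entangled because $\Tr P\rho=-s/d$.
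\end{proof}

We claim that $Q$ is strictly block positive if and only if
\begin{equation}\label{eqSumCert}
Q=\gamma\I+GG^{\ast}+\sum_{j=1}^{d^2}\lambda_j\left(P_j+d\varepsilon\I\right),
\end{equation}
with $\gamma,\varepsilon>0$, $\lambda_j\geqslant 0$ and all $(P_j,\varepsilon)$ certified. Sufficiency follows from Lemma \ref{lemCertified}.

For necessity we use Straszewicz's theorem, by which $\mathcal{B}$ is the closed convex hull of its exposed points \cite{Rockafellar}. The convex cone generated by these points is therefore dense in the block positive cone, and so contains its interior. For small $\gamma'>0$, Carath\'eodory's theorem now expresses $Q-\gamma'\I$ as a non-negative combination of $d^2$ exposed points. Collect the positive semidefinite ones into $GG^{\ast}$ and call the others $P_j$. Not all of $\mathcal{B}$ is positive semidefinite, so we can pad this list with terms of weight zero. Choosing $\varepsilon$ with $d\varepsilon\sum_j\lambda_j<\gamma'$ gives \eqref{eqSumCert}.

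Every element of $\mathcal{C}$ is a sum of $d^2$ operators $\proj{x}{x}\otimes\proj{y}{y}$, so $\mathcal{C}$ has a quadratic description of length $O(d^4)$. Therefore \eqref{eqSumCert} describes the strictly block positive operators with $k=d^2\kappa_{m,n}+O(d^8)$ unknowns. By \eqref{eqParams} and Propositions \ref{propCompress} and \ref{propPositive}, we obtain an exact criterion with $N=\max(m,n)\cdot O(k+m+n)$. This proves Theorem \ref{thmOptimal}.

\section{Universal activators}\label{appActivator}
Here we prove Theorem \ref{thmActivator}. Let $\psi_-$ be the singlet, and let
\begin{equation}
\sigma_p=p\proj{\psi_-}{\psi_-}+(1-p)\I/4
\end{equation}
be the two-qubit Werner state. For either of the two tests in the theorem, let $p$ be the largest number in $[0,1]$ such that all the relevant filterings of $\sigma_p$ pass it. Then $p=1/3$ for the PPT test, and $1/3\leqslant p<1$ for the CHSH test. With $W$ as in the proof of Theorem \ref{thmMain}, we take, up to normalization,
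\begin{equation}\label{eqOmega}
\omega=\sigma_p\otimes\I+\eta\,\I\otimes W,
\end{equation}
where $\eta>0$ is small. We may assume that the spectrum of $\omega$ lies in $[(1-p)/8,\,2]$.

We use the filter of Ref.~\onlinecite{MLD}. Let $\rho$ and $P$ act on two copies of the same two-partite space, and let each party apply $\sum_i\bra{ii}$ to its two factors. The effect is
\begin{equation}\label{eqFilter}
\rho\otimes S\otimes P\mapsto\Tr(P\rho^t)\,S.
\end{equation}
If $\rho$ is entangled, so is its transpose $\rho^t$, and $\Tr P\rho^t<0$ for some strictly block positive $P$. By Proposition \ref{propCompress}, projecting both ancillas onto a suitable $z$ turns $W$ into $cP$. Then \eqref{eqFilter} turns $\rho\otimes\omega$ into $\sigma_p-\varepsilon\I$ with $\varepsilon>0$. This is a multiple of $\sigma_{p'}$ with $p'>p$, so some filtering of it fails the test.

If $\rho$ is separable, every filtering of $\rho\otimes\omega$ is a mixture of filterings of $\omega$. It thus remains to show that $\omega$ itself passes, which is the content of the next two lemmas.

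\begin{lemma}
For $p=1/3$ and small $\eta$, every two-qubit filtering of $\omega$ is PPT.
\end{lemma}
\begin{proof}
Let $\Gamma$ denote partial transposition. It suffices to show that $\bra{\xi}\omega^{\Gamma}\ket{\xi}\geqslant 0$ for all $\xi$ of Schmidt rank at most two. Write $\xi=\sum_{i,j=0}^1\ket{ij}\otimes\xi_{ij}$, and regard it as a matrix of rank at most two with blocks $\xi_{ij}$, equipped with the Hilbert--Schmidt norm. The operator $3\sigma_{1/3}^{\Gamma}$ is the projection onto the orthogonal complement of $\ket{00}+\ket{11}$. With $\Delta:=\|\xi_{00}-\xi_{11}\|$, we get
\begin{equation}
3\bra{\xi}\sigma_{1/3}^{\Gamma}\otimes\I\ket{\xi}=\|\xi_{01}\|^2+\|\xi_{10}\|^2+\Delta^2/2=:\delta^2.
\end{equation}
Each block has at most two nonzero singular values $s_1\geqslant s_2$. Since $W^{\Gamma}$ is block positive,
\begin{equation}
\bra{\xi_{ij}}W^{\Gamma}\ket{\xi_{ij}}\geqslant-2\|W^{\Gamma}\|s_1s_2.
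\end{equation}
It is therefore enough to prove that $s_1s_2\leqslant 2\delta^2$ for every block. This is clear for $\xi_{01}$ and $\xi_{10}$.

Consider $\xi_{00}$, and assume $s_2>0$. Compress all four blocks to the row and column spaces of $\xi_{00}$, obtaining $2\times 2$ matrices $\zeta_{ij}$. The compressed matrix has rank two and $\zeta_{00}$ is invertible, so $\zeta_{11}=\zeta_{10}\zeta_{00}^{-1}\zeta_{01}$. Comparing the operator norms of $\zeta_{00}$ and $\zeta_{11}$ gives $s_1\leqslant\|\xi_{10}\|\|\xi_{01}\|/s_2+\Delta$. Hence
\begin{equation}
s_1s_2\leqslant\|\xi_{10}\|\|\xi_{01}\|+s_2\Delta\leqslant\|\xi_{10}\|\|\xi_{01}\|+\tfrac12s_1s_2+\tfrac12\Delta^2,
\end{equation}
so $s_1s_2\leqslant 2\delta^2$. The block $\xi_{11}$ is treated in the same way.
\end{proof}

\begin{lemma}
For the CHSH value of $p$ and small $\eta$, no filtering of $\omega$ violates the CHSH inequality.
\end{lemma}
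\begin{proof}
Let $H_{\theta}=\I-\cos\theta\,\mathsf{Z}\otimes\mathsf{Z}-\sin\theta\,\mathsf{X}\otimes\mathsf{X}$, where $\mathsf{X},\mathsf{Z}$ are Pauli matrices. By Lemma 1 of Ref.~\onlinecite{MLD}, after a local change of basis, a state $\omega$ has no filtering that violates CHSH if and only if
\begin{equation}\label{eqMLD}
\Tr\left(\omega\,(A\otimes B)H_{\theta}(A\otimes B)^{\ast}\right)\geqslant 0
\end{equation}
for all $\theta\in[0,\pi/4]$ and all maps $A,B$ from $\CC^2$ to the local spaces.

We first deal with small $\theta$. Let $T=(A\otimes B)^{\ast}\omega(A\otimes B)$, and let $\pi_0$ be the product of the norms of the four columns of $A$ and $B$. By our bounds on the spectrum of $\omega$, the left side of \eqref{eqMLD} is at least
\begin{equation}
2\cos\theta\,(T_{01,01}+T_{10,10})-2\sin\theta\,(|T_{00,11}|+|T_{01,10}|)\geqslant 4\pi_0\left(\tfrac{1-p}{8}\cos\theta-2\sin\theta\right).
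\end{equation}
This is non-negative for $\theta\leqslant\theta_0$, where $\tan\theta_0=(1-p)/16$.

Now let $\theta\in[\theta_0,\pi/4]$. For a Hermitian two-qubit operator $S$, define a Hermitian operator $G_S$ on the Hilbert space $M_2\otimes M_2$ by
\begin{equation}
\bra{a'\otimes b'}G_S\ket{a\otimes b}=\Tr\left((a'\otimes b')^{\ast}S(a\otimes b)H_{\theta}\right).
\end{equation}
We identify $A$ and $B$ with vectors $X\in M_2\otimes\CC^{mK}$ and $Y\in M_2\otimes\CC^{nK}$, which we take of norm one. The left side of \eqref{eqMLD} then equals $(G_{\sigma_p}\otimes\I+\eta\,G_{\I}\otimes W)(X,Y)$.

The operator $H_{\theta}$ is strictly block positive, so $G_{\I}(a,b)=\Tr H_{\theta}(a^{\ast}a\otimes b^{\ast}b)>0$ for $a,b\neq 0$. The operator $G_{\sigma_p}$ is block positive by the choice of $p$, and
\begin{equation}
G_{\sigma_p}(a,b)=\tfrac{1-p}{4}\,G_{\I}(a,b)+p\bra{\chi}H_{\theta}\ket{\chi},\qquad\chi=(a\otimes b)^{\ast}\psi_-.
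\end{equation}
Only one of the eigenvalues $1\pm\cos\theta\pm\sin\theta$ of $H_{\theta}$ is negative. Hence, for fixed $b\neq 0$, the form $G_{\sigma_p}(\cdot,b)$ is positive definite on a complex hyperplane. By compactness, its second smallest eigenvalue is at least some $c_1>0$, uniformly in $\theta$ and in unit vectors $b$. The same holds with $a$ and $b$ exchanged. Let $\alpha,\beta$ be the reduced density matrices of $X,Y$ on $M_2$. Expanding one of them in its eigenvectors, we get
\begin{equation}\label{eqGap}
(G_{\sigma_p}\otimes\I)(X,Y)=\Tr G_{\sigma_p}(\alpha\otimes\beta)\geqslant c_1\delta^2,\qquad\delta^2:=1-\min(\|\alpha\|,\|\beta\|).
\end{equation}

By the Schmidt decomposition, $X=X_0+X'$ and $Y=Y_0+Y'$, where $X_0,Y_0$ are product vectors and $\|X'\|,\|Y'\|\leqslant\delta$. Put $E=G_{\I}\otimes W$. The forms $E(\cdot,Y_0)$ and $E(X_0,\cdot)$ are tensor products of positive semidefinite forms, so they are non-negative. Comparing the terms of order zero and one in $X',Y'$, we find
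\begin{equation}
E(X,Y)=\tfrac12E(X_0+2X',Y_0)+\tfrac12E(X_0,Y_0+2Y')+O(\delta^2)\geqslant-O(\delta^2),
\end{equation}
uniformly in $\theta$. Together with \eqref{eqGap}, this proves \eqref{eqMLD} for small $\eta$.
\end{proof}

\section{Fully local activators}\label{appLocal}
Here we prove Theorem \ref{thmLocal}. Our model is related to those that exploit undetected events \cite{Pearle,Hirsch}. The difference is that the failures of the simulation are absorbed by noise that no local filter can remove.

Let $\sigma=\sigma_{9/10}$. Fix qubit density matrices $\nu_1,\ldots,\nu_r$ whose convex hull contains all states with Bloch vector of length at most $9/10$.

\begin{lemma}\label{lemLHV}
Let $S=\sum_iP_i\otimes Q_i$ be a finite sum with $P_i,Q_i\geqslant 0$, acting on spaces of any finite dimensions. Suppose that $S(x,y)\leqslant 1$ for all unit vectors $x,y$. Then the state proportional to
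\begin{equation}
\omega'=\sigma\otimes S+r\,\I
\end{equation}
is fully local.
\end{lemma}
\begin{proof}
For a $2\times 2$ matrix $E\geqslant 0$, let $\tau(E)=\Tr_1((E\otimes\I)\sigma)$. This is $\frac12\Tr E$ times a state with Bloch vector of length at most $9/10$. We can therefore choose numbers $c_s(E)\geqslant 0$ such that
\begin{equation}
\tau(E)=\sum_{s=1}^rc_s(E)\,\nu_s,\qquad c_s(E)\leqslant\Tr E.
\end{equation}

Fix the filter $A\neq 0$ of the first party, and put $G=A^{\ast}A$. A measurement performed after the filter is represented by operators $E_a\geqslant 0$ with $\sum_aE_a=G$. For an operator $E$ of the first party, let $E^{(i)}$ be the qubit operator obtained from $E(\I\otimes P_i)$ by tracing out the second factor. It is positive semidefinite if $E$ is. Given the outcome $a$, the second party holds the unnormalized state
\begin{equation}\label{eqAssemblage}
\omega'_a=\sum_{i,s}c_s\big(E_a^{(i)}\big)\,\nu_s\otimes Q_i+r\Tr(E_a)\,\I.
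\end{equation}
Put $g_i=\Tr G^{(i)}$, and omit the indices with $g_i=0$, which do not contribute. Define
\begin{equation}
h_{is}:=g_i\,\nu_s\otimes Q_i,\qquad R:=\sum_{i,s}h_{is}-\sum_i\tau\big(G^{(i)}\big)\otimes Q_i,\qquad h_0:=r\Tr(G)\,\I-R.
\end{equation}
These operators depend on the filter, but not on the measurement. If $G'$ is the partial trace of $G$ over the qubit, then for every unit $y$,
\begin{equation}
\sum_ig_i\bra{y}Q_i\ket{y}=\Tr S\left(G'\otimes\proj{y}{y}\right)\leqslant\Tr G.
\end{equation}
Hence $R\leqslant\sum_{i,s}h_{is}\leqslant r\Tr(G)\,\I$, so $h_0\geqslant 0$.

Let $w_a=\Tr E_a/\Tr G$, and define
\begin{equation}
p(a|0):=w_a,\qquad p(a|is):=\frac{c_s(E_a^{(i)})}{g_i}+w_a\Big(1-\sum_{a'}\frac{c_s(E_{a'}^{(i)})}{g_i}\Big).
\end{equation}
These are probability distributions in $a$, because $\sum_ac_s(E_a^{(i)})\leqslant g_i$. Linearity of $\tau$ gives $\sum_{a,s}c_s(E_a^{(i)})\nu_s=\tau(G^{(i)})$. Thus $\sum_{i,s}p(a|is)h_{is}$ equals the first sum in \eqref{eqAssemblage} plus $w_aR$. Consequently,
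\begin{equation}
\omega'_a=\sum_{\lambda}p(a|\lambda)\,h_{\lambda},
\end{equation}
where $\lambda$ runs over $0$ and the pairs $is$.

Let $B$ be the filter of the second party. Draw $\lambda$ with probability proportional to $\Tr Bh_{\lambda}B^{\ast}$. The first party answers according to $p(a|\lambda)$, and the second according to its measurement on the state proportional to $Bh_{\lambda}B^{\ast}$. This is the required model.
\end{proof}

Let $\rho$ be entangled, and choose a block positive $P$ with $\Tr P\rho^t<0$. The identity is an interior point of the separable cone, so $S_1=\I-\gamma P$ lies in that cone for small $\gamma>0$. Write $S_1=\sum_iP_i\otimes Q_i$ with $P_i,Q_i\geqslant 0$. We have $S_1(x,y)\leqslant 1$ for unit $x,y$, while $\mu:=\Tr S_1\rho^t>1$.

The bound on product vectors passes to tensor powers of a separable operator, cf.\ Ref.~\onlinecite{HM}. Indeed, suppose that $S'$ obeys it, and let $X,Y$ be unit vectors. Put $\alpha_i=\Tr_1((P_i\otimes\I)\proj{X}{X})\geqslant 0$, and define $\beta_i$ similarly from $Q_i$ and $Y$. Then
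\begin{equation}
(S_1\otimes S')(X,Y)=\sum_i\Tr S'(\alpha_i\otimes\beta_i)\leqslant\sum_i\Tr\alpha_i\Tr\beta_i=(S_1\otimes\I)(X,Y)\leqslant 1.
\end{equation}
By Lemma \ref{lemLHV}, $\omega'=\sigma\otimes S_1^{\otimes k}+r\I$ is fully local for every $k$.

On the other hand, the filter \eqref{eqFilter} turns $\rho^{\otimes k}\otimes\omega'$ into $\mu^k\sigma+r\I$. After normalization, this tends to $\sigma_{9/10}$ as $k\to\infty$. Since $9/10>1/\sqrt2$, it violates the CHSH inequality for large $k$. Fix such a $k$, and let $j$ be the largest integer in $\{0,\ldots,k-1\}$ for which $\omega:=\rho^{\otimes j}\otimes\omega'$ is fully local. Then $\rho\otimes\omega$ is not fully local.

Conversely, let $\rho$ be separable and $\omega$ fully local. Every filtering of $\rho\otimes\omega$ is a mixture of filterings of $\omega$, so it has a local model. This proves Theorem \ref{thmLocal}.

\section{The Ha--Kye family as compressions of one map}\label{appHaKye}
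Indices are taken modulo three. The Ha--Kye map $\Phi_t:M_3\to M_3$ changes the sign of the off-diagonal entries of $Z$, and has the diagonal entries
\begin{equation}
\Phi_t(Z)_{ii}=\frac{(1-t)^2Z_{ii}+t^2Z_{i+1,i+1}+Z_{i-1,i-1}}{1-t+t^2}.
\end{equation}
For $u,v,y\in\CC^3$ put $d_i=\bar y_i(u_i-v_i)$, and define a linear map $\Psi:M_3\to M_6$ by
\begin{equation}\label{eqPsi}
\bra{u\oplus v}\Psi\left(\proj{y}{y}\right)\ket{u\oplus v}=\sum_i|v_iy_{i+1}-u_{i+1}y_i|^2+2\sum_i|d_i|^2-\Big|\sum_id_i\Big|^2.
\end{equation}

\begin{proposition}
The map $\Psi$ is positive. With $A_tx=x\oplus tx$, we have $A_t^{\ast}\Psi(Z)A_t=(1-t+t^2)\,\Phi_t(Z)$ for all real $t$.
\end{proposition}
\begin{proof}
For $u=x$, $v=tx$ and $w_i=\bar y_ix_i$, the right side of \eqref{eqPsi} equals
\begin{equation}
\sum_i|x_i|^2\left((1-t)^2|y_i|^2+t^2|y_{i+1}|^2+|y_{i-1}|^2\right)-(1-t+t^2)\sum_{i\neq j}\bar w_iw_j,
\end{equation}
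which proves the identity.

To prove positivity, we may assume by continuity that all $y_i\neq 0$. Put $l_i=|y_i|^{-2}$ and $s=\sum_il_il_{i+1}$. We have
\begin{equation}
\sum_i\frac{v_iy_{i+1}-u_{i+1}y_i}{y_iy_{i+1}}=-\sum_il_id_i.
\end{equation}
By the Cauchy--Schwarz inequality, the first sum in \eqref{eqPsi} is at least $|\sum_il_id_i|^2/s$. It thus suffices to show that $R=ll^t/s+2\I-J$ is positive semidefinite, where $J$ is the matrix of ones. This matrix is positive definite on the plane $\sum_id_i=0$. The vector $b=(l_2+l_3,\,l_1+l_3,\,l_1+l_2)$ lies outside that plane, and it satisfies $l^tb=2s$ and $(2\I-J)b=-2l$. Hence $Rb=0$, and so $R\geqslant 0$.
\end{proof}

\end{document}
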